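# Inequivalent abelian squares and a new lower bound for the Katz–Tao sum–difference exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that a word of length $n$ contains $O(n^{3/2})$ inequivalent abelian squares. We disprove this, even for binary words. On every alphabet with at least two letters the maximum is $n^{\kappa+o(1)}$, where $\kappa$ is the Katz–Tao sum–difference exponent. We also prove $\kappa\ge\log_4 12=1.79248\ldots$, improving the bound $1.77898$ that had essentially stood since 2015. For the four-slope exponent we obtain the new lower bound $\log_{10}50=1.69897\ldots$. Both bounds come from a construction on a high-dimensional torus that resembles the rotation description of abelian powers in Sturmian words.

## 1. Introduction

### 1.1 Abelian squares

The *Parikh vector* $\Psi(u)$ of a word $u$ lists the number of occurrences of each letter. An *abelian $r$-th power* is a nonempty word $u_1\cdots u_r$ with $\Psi(u_1)=\dots=\Psi(u_r)$. Two such powers are *equivalent* if they have the same Parikh vector. Let $f_r(w)$ be the number of inequivalent abelian $r$-th powers occurring as factors of $w$. Let $F_r(n,\sigma)$ be its maximum over words of length $n$ on $\sigma$ letters.

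For squares, Kociumaka, Radoszewski, Rytter and Waleń [KRRW] proved
$$F_2(n,\sigma)=\Omega(n^{3/2}),\qquad F_2(n,\sigma)\le n^{11/6}\qquad(\sigma\ge2).$$
The following conjecture is recorded in [FM] and in the survey [FP, §4.3].

> **Conjecture.** A word of length $n$ contains $O(n^{3/2})$ inequivalent abelian squares.

The upper bound in [KRRW] comes from a sum–difference inequality. The authors remark that Ruzsa's example for that inequality "does not seem to adapt to the setting of Abelian squares". We show that every example can be adapted, with no loss in the exponent, and we construct better examples.

### 1.2 Sum–difference exponents

A *form* is a nonzero expression $L=aX+bY$ with $a,b\in\mathbb Z$. For a torsion-free abelian group $\Gamma$ and a finite nonempty set $G\subset\Gamma^2$, put $L(G)=\{ax+by:(x,y)\in G\}$. For pairwise nonproportional forms $L_0,\dots,L_s$ with $s\ge2$, let $\mathrm{SD}(L_1,\dots,L_s;L_0)$ be the least $c$ such that always
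$$|L_0(G)|\le\Big(\max_{1\le j\le s}|L_j(G)|\Big)^{c}.$$

We use three elementary facts.

- It suffices to take $\Gamma=\mathbb Z$. A finite set generates a group $\mathbb Z^m$, and a generic homomorphism $\mathbb Z^m\to\mathbb Z$ is injective on any prescribed finite set.
- The exponent is unchanged by rescaling the forms or by an invertible rational change of variables.
- Taking the Cartesian product of two examples multiplies each of the sizes $|L(G)|$.

The two classical exponents are
$$\kappa=\mathrm{SD}(X,Y,X+Y;\,X-Y),\qquad \kappa'=\mathrm{SD}(X,Y,X+Y,X+2Y;\,X-Y).$$
Katz and Tao [KT1] proved $\kappa\le 11/6$ and $\kappa'\le7/4$. Following work of Tomar, a recent computer-assisted preprint of Farnamfar [Fa] gives $\kappa<1.82635$.

Lemm [L] proved $\kappa\ge1.77898$. The AlphaEvolve search [GGTW] improved this only in the eighth decimal place, and it remains the lower record listed in [Fa]. The same search gave $\kappa'\ge1.668$. The best later values known to me, reported online by Astor and others, are about $1.6747$.

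For $r\ge2$, in variables $X,D$, put
$$\kappa_r=\mathrm{SD}(X,\,X+D,\,\dots,\,X+rD;\ D).$$
Passing to the variables $X+2D$ and $X$ shows that $\kappa_2=\kappa$.

### 1.3 New results

**Theorem 1.** For every fixed $r\ge2$ and all $\sigma\ge2$,
$$n^{\kappa_r-o(1)}\le F_r(n,2)\le F_r(n,\sigma)\le(n+1)^{\kappa_r}.$$

**Theorem 2.**

(a) $\kappa\ge\log_4 12=1.79248\ldots$

(b) $\kappa'\ge\log_{10}50=1.69897\ldots$

(c) If $a,b$ are coprime integers with $ab(a-b)\ne0$, and $q=a^2-ab+b^2$, then
$$\mathrm{SD}(X,Y,X+Y;\,aX+bY)\ \ge\ 2-\frac{\log(4/3)}{\log(4q/3)}.$$

**Corollary 3.** For all large $n$, some binary word of length $n$ contains more than $n^{1.7924}$ inequivalent abelian squares. In particular, the conjecture is false.

Section 2 also gives a short explicit counterexample with a smaller exponent.

Part (a) improves the lower bound in Erdős's problem on the number of common differences of three-term progressions in a set of $n$ integers, which is known to have exponent $\kappa$ [B]. Part (b) shows that these four slopes cannot yield the exponent $1.67513\ldots$ that Katz and Tao obtained with many slopes [KT2]. Tao [T] showed that the exponent in (c) differs from $2$ by a quantity of order $1/\log q$. Part (c) gives an explicit lower bound of this shape for every slope.

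### 1.4 The idea

Peltomäki and Whiteland [PW], building on [F+], identify the abelian and $k$-abelian classes of factors of a Sturmian word of slope $\theta$ with intervals on the circle. An abelian power of period $b$ then corresponds to a progression of step $\|b\theta\|$ that stays in one interval. Its exponent is essentially the length of this window divided by the step.

Our construction resembles a counting version of this description. The lattice path of a Sturmian word consists of the points $(d,y)$ with $y=\lfloor\theta d+\rho\rfloor$, and
$$by-ad=(b\theta-a)d-b\{\theta d+\rho\}+b\rho. \tag{1}$$
The left side is constant on the cut points of an abelian power whose blocks have length $b$ and contain $a$ ones. The right side is a drift term, a window term and a constant. So $N$ consecutive points give at most $|b|+N|b\theta-a|+1$ values of $by-ad$.

In our construction, the circle corresponds to a high-dimensional torus and the interval to a nearly round window. The drift and window terms then become almost orthogonal, and the count per dimension drops to
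$$\sqrt{b^2+N^2(b\theta-a)^2}.$$
This proves Theorem 2. Theorem 1 converts the resulting sets back into binary words.

Several tools are borrowed. Randomly shifted lattice rounding is the dithered quantization of information theory [ZF]. Gaussian-shaped one-dimensional examples appear in [GGTW, T]. Tensor powers and random projections are standard in this subject [GR]. The only substantial external result used in the proofs is Rogers's covering theorem, stated in Section 3.

## 2. An explicit counterexample

This construction adapts Ruzsa's example, which consists of the six ordered pairs of distinct elements of a three-element set (see [KT1]).

Let $\tau$ be the morphism $0\mapsto001011$, $1\mapsto111$, and let $u=\tau^\ell(0)$. Write $\tilde u$ for the reversal of $u$, and $\hat u$ for $u$ with every letter doubled. Put
$$w_\ell=\hat u\ \tilde u\ 0^3\,1^{7(3^\ell-1)/2}\ \hat u.$$

**Proposition 4.** We have $|w_\ell|\le(5\ell+9)3^\ell$ and $f_2(w_\ell)\ge6^\ell$.

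Since $\log_36>1.63$, this already refutes the conjecture.

*Proof.* The morphism acts on Parikh vectors by $J(z_1,z_2)=(3z_1,3z_1+3z_2)$. Hence $\Psi(u)=3^\ell(1,\ell)$, which gives the length bound.

The prefixes of $\tau(0)$ that are followed by $0$ have Parikh vectors
$$A=\{(0,0),(1,0),(2,1)\}.$$
By induction on $\ell$, every sum $\sum_{i=0}^{\ell-1}J^ia_i$ with $a_i\in A$ is the Parikh vector of a prefix of $u$ followed by $0$.

For each $0\le i<\ell$ choose an ordering $(a_i,b_i,c_i)$ of $A$. There are $6^\ell$ choices. Put
$$x=\sum_i J^ia_i,\qquad y=\sum_i J^ib_i,\qquad z=\sum_i J^ic_i,\qquad E=\big(3,\tfrac72(3^\ell-1)\big).$$
Then
$$2(x+y+z)=2\sum_{i=0}^{\ell-1}3^i(3,3i+1)=3\Psi(u)-E. \tag{2}$$
For the last equality, both sides vanish at $\ell=0$, and both increase by $3^\ell(6,6\ell+2)$ from $\ell$ to $\ell+1$.

The word $w_\ell$ has prefixes with Parikh vectors
$$P_0=2x,\qquad P_1=3\Psi(u)-z,\qquad P_2=3\Psi(u)+E+2y.$$
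They end in the first $\hat u$, in $\tilde u$, and in the last $\hat u$, respectively. By (2), $P_0+P_2=2P_1$. They therefore delimit an abelian square with Parikh vector
$$3\Psi(u)+E+2\sum_i J^i(b_i-a_i).$$

The six possible digits $b_i-a_i$ are $\pm(1,0)$, $\pm(1,1)$, $\pm(2,1)$, and they are distinct modulo $3$. Since $J$ is injective and $J\mathbb Z^2=3\mathbb Z^2$, the sum determines its digits one at a time. So the $6^\ell$ squares are inequivalent. ∎

## 3. Sturmian sets with a round window

Let $B$ be the closed Euclidean unit ball in $\mathbb R^m$.

**Rogers's theorem [R].** There are lattices $\Lambda\subset\mathbb R^m$ with $\Lambda+B=\mathbb R^m$ whose covering density $\Theta=\operatorname{vol}(B)/\det\Lambda$ is at most $m^{O(1)}$ as $m\to\infty$.

We need only $1\le\Theta\le e^{o(m)}$.

**Proposition 5.** Fix $\theta\in\mathbb R$, $N>0$, $\varepsilon>0$, and pairs $(a_j,b_j)\in\mathbb Z^2$ with $b_j\ne0$ for $1\le j\le s$. For every large $m$ there are a lattice $\Lambda\subset\mathbb R^m$ and a finite set $G\subset\Lambda^2$, whose pairs $(d,y)$ have distinct first coordinates, such that $|G|\ge\frac12N^m$ and, for every $j$,
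$$\big|\{b_jy-a_jd:(d,y)\in G\}\big|\le\big(b_j^2+N^2(b_j\theta-a_j)^2+\varepsilon\big)^{m/2}.$$

*Proof.* Put $t_j=b_j\theta-a_j$ and $R_j=(b_j^2+N^2t_j^2+\varepsilon/2)^{1/2}$. Fix $\eta\in(0,1)$ with $2\eta N|b_jt_j|\le\varepsilon/2$ for all $j$.

**The window.** Take $\Lambda$ from Rogers's theorem. Let $W$ be its Voronoi cell, with boundary points assigned so that $W$ is a measurable fundamental domain. Then $W\subset B$ and $\operatorname{vol}(W)=\operatorname{vol}(B)/\Theta$. Write each $z\in\mathbb R^m$ uniquely as
$$z=\lfloor z\rfloor+\{z\},\qquad \lfloor z\rfloor\in\Lambda,\quad \{z\}\in W.$$
If $z$ is uniformly distributed modulo $\Lambda$, then
$$\mathbb E\,|\Lambda\cap(z+RB)|=\frac{\operatorname{vol}(RB)}{\det\Lambda}=\Theta R^m. \tag{3}$$
So we can fix $z_0$ such that $\Delta=\Lambda\cap(z_0+NB)$ has at least $N^m$ elements.

**The rotation.** Choose $\rho$ uniformly in $W$. For $d\in\Delta$ set
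$$y(d)=\lfloor\theta d+\rho\rfloor,\qquad e(d)=\{\theta d+\rho\}.$$
For each fixed $d$, the point $e(d)$ is uniform in $W$. Call $d$ *good* if $|\langle d-z_0,e(d)\rangle|\le\eta N$, and let
$$G=\{(d,y(d)): d\in\Delta\text{ is good}\}.$$

**Most points are good.** Let $\omega$ be a unit vector. If $e\in B$ and $\langle\omega,e\rangle>\eta$, then $|e-\eta\omega|^2\le1-\eta^2$. Hence the set $\{e\in B:|\langle\omega,e\rangle|>\eta\}$ has volume at most $2(1-\eta^2)^{m/2}\operatorname{vol}(B)$.

Since $|d-z_0|\le N$, each $d\in\Delta$ fails to be good with probability at most
$$2\Theta(1-\eta^2)^{m/2}=o(1).$$
By Markov's inequality, $|G|\ge|\Delta|/2\ge N^m/2$ with probability $1-o(1)$.

**The projections are small.** As in (1),
$$b_jy(d)-a_jd=\big[t_j(d-z_0)-b_je(d)\big]+z_j,\qquad\text{where } z_j=t_jz_0+b_j\rho.$$
For good $d$, the squared norm of the bracket is at most
$$t_j^2N^2+b_j^2+2\eta N|b_jt_j|\le R_j^2.$$
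The left side lies in $\Lambda$. So all its values on $G$ lie in $\Lambda\cap(z_j+R_jB)$.

Multiplication by the nonzero integer $b_j$ preserves Haar measure on $\mathbb R^m/\Lambda$, so $z_j$ is uniform modulo $\Lambda$. By (3), Markov's inequality and a union bound, with probability at least $1/2$ we have
$$|\Lambda\cap(z_j+R_jB)|\le2s\,\Theta R_j^m\qquad\text{for all }j.$$
For large $m$ the right side is at most $(R_j^2+\varepsilon/2)^{m/2}$. Hence some $\rho$ satisfies all the requirements. ∎

A coordinate-free version is more convenient. Integer linear forms in two variables, together with $0$, make up a group isomorphic to $\mathbb Z^2$. For a real quadratic form $Q$ on this group, let $\det Q$ be its Gram determinant in any integer basis.

**Corollary 6.** Let $Q$ be positive definite, and let $L_0$ be a form with coprime coefficients such that $Q(L_0)=\det Q$. Let $L_1,\dots,L_s$ be forms not proportional to $L_0$. For every $\varepsilon>0$ and every large $m$ there is a finite set $G\subset(\mathbb Z^m)^2$ with
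$$|L_0(G)|\ge\tfrac12Q(L_0)^{m/2},\qquad |L_j(G)|\le(Q(L_j)+\varepsilon)^{m/2}\quad(1\le j\le s).$$

*Proof.* Extend $L_0$ to an integer basis $L_0,L'$. Completing the square gives real numbers $\theta$ and $c$ with
$$Q(bL'-aL_0)=N^2(b\theta-a)^2+cb^2,\qquad N=\sqrt{Q(L_0)}.$$
Then $\det Q=N^2c$, so $c=1$. Each $L_j$ equals $b_jL'-a_jL_0$ with $b_j\ne0$. Apply Proposition 5, identify $\Lambda$ with $\mathbb Z^m$, and pull the set back along the bijection $(L_0,L'):\Lambda^2\to\Lambda^2$. ∎

### Proof of Theorem 2

**Parts (c) and (a).** Let $t=4q/3$ and
$$Q(\xi X+\zeta Y)=t(\xi^2-\xi\zeta+\zeta^2).$$
Then
$$Q(X)=Q(Y)=Q(X+Y)=t,\qquad Q(aX+bY)=tq=\tfrac34t^2=\det Q.$$
Apply Corollary 6, let $m\to\infty$, and then let $\varepsilon\to0$. The exponent is at least
$$\frac{\log(3t^2/4)}{\log t}=2-\frac{\log(4/3)}{\log t}.$$
This is (c). For $(a,b)=(1,-1)$ we have $t=4$, and the bound is $\log12/\log4$. This is (a).

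**Part (b).** We apply Corollary 6 twice, in auxiliary variables $U,V$, each time with $L_1,\dots,L_4$ equal to $U$, $V$, $U+V$, $U-V$.

1. Take $Q(\xi U+\zeta V)=5(\xi^2+\zeta^2)$ and $L_0=U-2V$, so that $Q(L_0)=25=\det Q$. Let $G_1$ be the image of the resulting set under $(X,Y)=(U-V,\,V)$.
2. Take $Q(\xi U+\zeta V)=10(\xi^2+\zeta^2)$ and $L_0=3V-U$, so that $Q(L_0)=100=\det Q$. Let $G_2$ be the image of the resulting set under $(X,Y)=(2V,\,U-V)$.

Doubling a form does not change the size of its image. We obtain the following table. An entry $h$ means size at most $(h+\varepsilon)^{m/2}$ in the first four rows, and size at least $\frac12h^{m/2}$ in the last row.

| Form | On $G_1$ | $h$ | On $G_2$ | $h$ |
|---|---|---|---|---|
| $X$ | $U-V$ | 10 | $2V$ | 10 |
| $Y$ | $V$ | 5 | $U-V$ | 20 |
| $X+Y$ | $U$ | 5 | $U+V$ | 20 |
| $X+2Y$ | $U+V$ | 10 | $2U$ | 10 |
| $X-Y$ | $U-2V$ | 25 | $3V-U$ | 100 |

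The two entries multiply to $100$ in each of the first four rows, and to $2500$ in the last. Take the product $G_1\times G_2$, let $m\to\infty$, and then let $\varepsilon\to0$. This gives $\kappa'\ge\log2500/\log100=\log_{10}50$. ∎

## 4. From sum–difference examples to binary words

We now prove Theorem 1. Fix $r\ge2$ and write $\pi_j(x,d)=x+jd$ for $0\le j\le r$. We call $d$ the *difference* of the pair $(x,d)$. A set of pairs is *reduced* if its pairs have distinct differences.

### 4.1 The upper bound

This is the argument of [KRRW]. Let $P_0,\dots,P_n$ be the Parikh vectors of the prefixes of $w$. For each occurrence of an abelian $r$-th power $u_1\cdots u_r$ following the prefix of length $i$, put the pair $(P_i,\Psi(u_1))$ into $G$. Every set $\pi_j(G)$ is contained in $\{P_0,\dots,P_n\}$, and $G$ has $f_r(w)$ distinct differences. Hence $f_r(w)\le(n+1)^{\kappa_r}$.

### 4.2 Compression into the plane

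For the lower bound, we must place an arbitrary example on a monotone lattice path that is not much longer than the example's projections. The first step turns each projection into the graph of a function on a subset of a short interval.

Call a finite nonempty reduced set $H\subset(\mathbb Z^2)^2$ an *$M$-system* if:

- all its differences, and all points of each $\pi_j(H)$, lie in $\{0,\dots,M-1\}^2$;
- for each $j$, distinct points of $\pi_j(H)$ have distinct first coordinates.

**Lemma 7.** Let $G\subset\mathbb Z\times\mathbb Z$ be finite, nonempty and reduced, with $|\pi_j(G)|\le a$ for all $j$, where $a\ge2$ is an integer. For every large $t$ there is an $M$-system $H$ with
$$M\le8(r+1)^2a^t,\qquad |H|\ge\frac{|G|^t}{2\,(r+1)!}.$$

*Proof.* The power $G^t\subset(\mathbb Z^t)^2$ is reduced and has $|\pi_j(G^t)|\le a^t$. Since $\pi_0$ and $\pi_1$ together determine a pair, $|G^t|\le a^{2t}$.

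By Bertrand's postulate, choose a prime $p$ with
$$4(r+1)a^t\le p\le8(r+1)a^t.$$
The coordinates occurring in $G^t$ are bounded independently of $t$. So for large $t$, distinct points of $\pi_j(G^t)$ remain distinct modulo $p$, and so do distinct differences.

Let $\Phi=(\phi_1,\phi_2):\mathbb Z^t\to\mathbb F_p^2$ be a uniformly random homomorphism. Discard a pair $(x,d)\in G^t$ if either of the following holds:

(i) for some $j$, a point of $\pi_j(G^t)$ other than $x+jd$ has the same image under $\phi_1$ as $x+jd$;

(ii) a difference of $G^t$ other than $d$ has the same image under $\Phi$ as $d$.

A given pair is discarded with probability at most
$$\frac{(r+1)a^t}{p}+\frac{a^{2t}}{p^2}<\frac12.$$
Fix $\Phi$ for which at least half of the pairs survive.

For each survivor, let $\bar x,\bar d\in\{0,\dots,p-1\}^2$ represent $\Phi(x),\Phi(d)$. By (ii), the vectors $\bar d$ are distinct. The carry
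$$c_j=\lfloor(\bar x_2+j\bar d_2)/p\rfloor$$
lies in $\{0,\dots,j\}$, so there are at most $(r+1)!$ carry vectors $(c_0,\dots,c_r)$. Let $H$ consist of the pairs $(\bar x,\bar d)$ with a most frequent carry vector, and let $M=(r+1)p$. The size bounds and the first condition for an $M$-system hold.

For the second condition, suppose that $\bar x+j\bar d$ and $\bar x'+j\bar d'$ in $\pi_j(H)$ have the same first coordinate. Then $\phi_1(x+jd)=\phi_1(x'+jd')$, so $x+jd=x'+jd'$ by (i). The second coordinates are therefore congruent modulo $p$. They have the same carry, so they are equal. ∎

### 4.3 Building the word

Digit expansions turn these graphs into Lipschitz graphs, and a shear then makes them monotone.

**Lemma 8.** Let $H$ be an $M$-system and put $\beta=2M$. For every $\ell\ge1$ there is a binary word $w$ with
$$|w|=2(r+1)(\beta+1)\beta^\ell,\qquad f_r(w)\ge|H|^\ell.$$

*Proof.* Let
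$$H_\ell=\Big\{\sum_{i=0}^{\ell-1}\beta^ih_i:\ h_i\in H\Big\}.$$
By uniqueness of base-$\beta$ expansions, $H_\ell$ has $|H|^\ell$ distinct differences. The points of $\pi_j(H_\ell)$ lie in $[0,\beta^\ell)^2$, and their base-$\beta$ digits are vectors in $\pi_j(H)$.

Take distinct $z,z'\in\pi_j(H_\ell)$, and let $i$ be the highest position at which their digits differ. These two digits have different first coordinates. Hence
$$|z_1-z_1'|\ge\beta^i-(M-1)\frac{\beta^i-1}{\beta-1}\ge\frac{\beta^i}{2},$$
while
$$|z_2-z_2'|\le(M-1)\frac{\beta^{i+1}-1}{\beta-1}\le\frac{\beta^{i+1}}2.$$
Thus $|z_2-z_2'|\le\beta|z_1-z_1'|$.

It follows that the injective linear map $S(z_1,z_2)=(z_1,\beta z_1+z_2)$ sends $\pi_j(H_\ell)$ to a chain in the coordinatewise order. This chain lies in $[0,K)^2$, where $K=(\beta+1)\beta^\ell$. Therefore
$$\bigcup_{j=0}^r\Big(S\big(\pi_j(H_\ell)\big)+j(K,K)\Big)$$
is also a chain. Extend it to a monotone lattice path from $(0,0)$ to $((r+1)K,(r+1)K)$. Read horizontal steps as $0$ and vertical steps as $1$. This gives a word $w$ of the stated length, and the points of the path are the Parikh vectors of its prefixes.

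For each $(x,d)\in H_\ell$, the path contains the points
$$Sx+j\big(Sd+(K,K)\big),\qquad 0\le j\le r.$$
They delimit an abelian $r$-th power whose blocks have the nonzero Parikh vector $Sd+(K,K)$. Distinct differences $d$ give inequivalent powers. ∎

### 4.4 Proof of the lower bound

Let $G$ and $a$ be as in Lemma 7. Fix a large $t$, and let $H$ be the resulting $M$-system. For large $n$, take the longest word from Lemma 8 whose length is at most $n$, and pad it to length $n$. Here $\ell=\log n/\log(2M)-O(1)$, so
$$\liminf_{n\to\infty}\frac{\log F_r(n,2)}{\log n}\ \ge\ \frac{\log|H|}{\log(2M)}\ \ge\ \frac{t\log|G|-\log\big(2\,(r+1)!\big)}{t\log a+\log\big(16(r+1)^2\big)}.$$
Letting $t\to\infty$ gives the lower bound $\log|G|/\log a$.

Any example can be made reduced by keeping one pair for each difference, and this does not enlarge its projections. So the supremum of $\log|G|/\log a$ over all such $G$ and $a$ is $\kappa_r$. This proves Theorem 1. Corollary 3 follows from Theorem 1 and Theorem 2(a). ∎

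## 5. Two further consequences

The *arithmetic Kakeya conjecture* states that $\mathrm{SD}(L_1,\dots,L_s;L_0)$ can be made arbitrarily close to $1$ by a suitable choice of forms. It implies that Kakeya sets have full Minkowski dimension in every $\mathbb R^d$; see [GR, T].

**Corollary 9.** The arithmetic Kakeya conjecture is equivalent to the following statement. For every $\varepsilon>0$ there is an $r$ such that binary words of length $n$ contain $O(n^{1+\varepsilon})$ inequivalent abelian $r$-th powers.

*Proof.* After a rational change of variables and rescaling, $L_0$ becomes $D$, and $L_1,\dots,L_s$ become a subfamily of $X,X+D,\dots,X+rD$ for some $r$. Adding forms cannot increase the exponent. So the conjecture says that $\kappa_r\to1$. Now apply Theorem 1. ∎

Theorem 1 also extends to the $k$-abelian setting of [PW]. Let $\Psi_k(u)$ list the number of occurrences in $u$ of each nonempty word of length at most $k$. A *$k$-abelian $r$-th power* is a nonempty word $u_1\cdots u_r$ with all $\Psi_k(u_j)$ equal. We count such powers by the value of $\Psi_k(u_1)$.

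**Corollary 10.** Fix $k\ge1$, $r\ge2$ and $\sigma\ge2$. The maximum number of inequivalent $k$-abelian $r$-th powers in a word of length $n$ on $\sigma$ letters is $n^{\kappa_r+o(1)}$.

*Proof.* For the lower bound, apply the morphism $g(c)=0^kc\,0^k$ to the binary words of Theorem 1. A factor of $g(u)$ of length at most $k$ contains at most one letter $1$. Each word of length at most $k$ with exactly one $1$ occurs in $g(u)$ once for every $1$ in $u$. Hence $\Psi(u)$ and $\Psi_k(g(u))$ determine each other. Lengths grow only by the factor $2k+1$.

For the upper bound, let $P_i$ be the value of $\Psi_k$ on the prefix of length $i$. If a factor $u$ occupies positions $i+1,\dots,i'$, then
$$P_{i'}-P_i=\Psi_k(u)+c,$$
where $c$ counts occurrences that cross the cut after position $i$ and end by position $i'$. The vector $c$ lies in a finite set depending only on $k$ and $\sigma$.

For a power with cut points $i_0<\dots<i_r$, the vector $P_{i_0}+j\Psi_k(u_1)$ therefore differs from $P_{i_j}$ by one of boundedly many vectors. So it takes $O(n)$ values. Applying the definition of $\kappa_r$ to the pairs $(P_{i_0},\Psi_k(u_1))$ gives the bound $O(n^{\kappa_r})$. ∎

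**What remains open.** We have not determined the numerical value of $\kappa$. Together with [Fa], our results give, for every $\sigma\ge2$,
$$1.79248<\lim_{n\to\infty}\frac{\log F_2(n,\sigma)}{\log n}=\kappa<1.82635.$$
We do not know whether $\kappa=\log_412$.
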